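\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lVert #1\rVert_w}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Learning with Hysteresis in Continuous Games:\\
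Convergence to Nash Equilibrium from a Single Minty Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsieh, Antonakopoulos and Mertikopoulos proved that adaptive optimistic learning converges to Nash equilibrium in smooth games where \emph{every} equilibrium satisfies the Minty inequality. Their theorem also requires a reciprocity condition, and either strict stability or everywhere subdifferentiable regularizers. We show that their methods can cycle if this last requirement is dropped, or if only \emph{one} equilibrium satisfies the inequality. We then add hysteresis to optimistic learning. The resulting uncoupled rule
\emph{i}) needs no knowledge of the game;
\emph{ii}) has $O(\sqrt T)$ adversarial regret, and $O(1)$ social regret in smooth games; and
\emph{iii}) converges to a single Nash equilibrium, with $O(1)$ individual regret, in every smooth convex game that has one Minty point, for arbitrary strongly convex regularizers.
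If the feedback is damped by a fixed sequence, then
\emph{iv}) play converges almost surely even without smoothness, from one noisy subgradient per round.
No deterministic rule can both converge under noise and have bounded regret on all feedback sequences of finite quadratic variation.
\end{abstract}

\section{Introduction}

A regret bound describes how well a player does on average. It does not say whether the actions played ever settle down. For that, one needs some structure in the game, and a standard choice is the \emph{Minty inequality}: there is a profile $x_\star$ such that the players' joint gradient field $V$ satisfies $\ip{V(x)}{x-x_\star}\ge0$ at every profile $x$. The inequality keeps a learning process from drifting away from $x_\star$. The process may, however, approach other equilibria, and the inequality gives no control relative to those.

The usual response is to assume the inequality at \emph{all} equilibria, which is called variational stability. Under this assumption, Hsieh, Antonakopoulos and Mertikopoulos \cite{HAM21} obtained convergence for no-regret learners who tune their own learning rates from their own gradients. Their theorem also asks for Lipschitz gradients, exact feedback, a reciprocity condition on the regularizers, and either strict stability or regularizers that are subdifferentiable up to the boundary. This paper asks how much of that is needed: \emph{is one Minty point enough for uncoupled no-regret learning to converge?}

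\paragraph{Contributions and related work.}
The answer is negative for the methods of \cite{HAM21}, and positive after a modification that can be made arbitrarily small in each round.
\begin{enumerate}
\item The methods of \cite{HAM21} can cycle in a smooth game with a Minty point. If some players use the entropy, they can stay away from the unique equilibrium of a variationally stable game (Theorem~\ref{thm:fail}).
\item We introduce \emph{optimistic learning with hysteresis}. In every smooth convex game with a Minty point, it converges to a single Nash equilibrium (Theorem~\ref{thm:main}a). Reciprocity, strictness and subdifferentiability are not needed. The rule keeps the regret guarantees of \cite{HAM21}, and its trajectory makes only $O(\eps^{-2}\log^2(1/\eps))$ moves of size $\eps$.
\item With damped feedback, the rule converges almost surely under noise and without any continuity of the subgradients (Theorem~\ref{thm:main}b). Convergence under noise has an unavoidable cost in regret (Theorem~\ref{thm:tradeoff}).
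\end{enumerate}

Several later works extend \cite{HAM21} in other directions. Noisy feedback is treated in \cite{HACM22}, for unconstrained, smooth, variationally stable games. Orabona \cite{Ora26} proved that optimistic multiplicative weights, with a small constant step, converges in smooth convex-concave problems. Convergence is also known in harmonic games \cite{LMPPP24}, with linear rates under a regularity condition \cite{LBA26}; there, a weighted Minty inequality holds with equality at an interior point. When the players' regrets have a nonnegative sum, optimistic mirror descent with smooth regularizers visits an $\eps$-equilibrium within $O(\eps^{-2})$ rounds \cite{APFS22}. This does not imply that play converges to a point.

The closest results under our hypothesis are the projection methods of Ye and He \cite{YH15} and of Burachik and D\'iaz Mill\'an \cite{BD20}. They converge to a point for continuous operators with one Minty solution. They are centralized, since they use exact line searches on the joint field and accumulate half-spaces in the joint action space. Our players see only their own subgradient at the profile played.

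The ingredients of the rule have a history. The optimistic step, the learning rate and the basic regret analysis follow \cite{RS13,SALS15,HAM21}. The clipped sums that we add are the \emph{stop operators} of hysteresis theory, and their superposition is a Prandtl--Ishlinskii operator \cite{BS96}. Adding the iterates of several online learners is an idea of Cutkosky \cite{Cut19}, and reusing a normal vector in the update goes back to Tseng \cite{Tse00}. Dry friction has been used in optimization to obtain trajectories of finite length with approximately stationary limits \cite{AA20}. Our argument is also related to the convergence of sequences that are Fej\'er monotone with respect to a set with nonempty interior \cite{BC17}. The new point is that hysteresis at all scales lets each player turn oscillation into negative regret, of which a Minty point allows only a finite amount.

\section{Learning in continuous games}

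\subsection{Convex games and Minty points}

Each player $i\in\{1,\dots,N\}$ has a nonempty closed convex action set $\X^i\subseteq\R^{d_i}$ and a loss $\ell^i\colon\X\to\R$, where $\X=\prod_i\X^i$. We write $x=(x^i,x^{-i})$. The Euclidean norm is $|\cdot|$, and $\NC_{\X^i}(x^i)$ is the normal cone. The following assumption is in force throughout.

\begin{assumption}
Each $\ell^i$ is continuous on $\X$ and convex in $x^i$. We fix a selection $V^i$ of its subgradients, so that $\ell^i(x)-\ell^i(p,x^{-i})\le\ip{V^i(x)}{x^i-p}$ for all $x\in\X$ and $p\in\X^i$.
\end{assumption}

The game is \emph{smooth} if $V=(V^i)_i$ is Lipschitz on $\X$. A profile $x$ is a \emph{Nash equilibrium} if $\ell^i(x)\le\ell^i(p,x^{-i})$ for all $i$ and $p\in\X^i$.

\begin{definition}
A profile $x_\star\in\X$ is a \emph{Minty point} if there are weights $\pi_i>0$ such that
\begin{equation}\label{eq:minty}
\sum_i\pi_i\ip{V^i(x)}{x^i-x^i_\star}\ge0\qquad\text{for all }x\in\X.
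\end{equation}
The game is \emph{variationally stable} if it has a Nash equilibrium and \eqref{eq:minty} holds with $\pi_i=1$ at every Nash equilibrium $x_\star$. It is \emph{strictly} so if, in addition, the inequality is strict whenever $x$ is not an equilibrium.
\end{definition}

The players will not know $x_\star$ or $\pi$.

\begin{example}
Let two players share the loss $y^2z^2$ on $[-1,1]^2$. The origin is a Minty point. The game is not variationally stable: for the equilibrium $(1,0)$, inequality \eqref{eq:minty} fails at $(y,z)=(1/4,1)$.
\end{example}

\subsection{Regret}

In round $t$, player $i$ plays $x^i_t$ and receives a vector $g^i_t$. The feedback is \emph{exact} if $g^i_t=V^i(x_t)$, which we assume unless stated otherwise. The regret relative to a nonempty bounded set $\cP^i\subseteq\X^i$ is
\[
\Reg^i_T(\cP^i)=\sup_{p\in\cP^i}\sum_{t=1}^T\bigl[\ell^i(x_t)-\ell^i(p,x_t^{-i})\bigr]
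\le\sup_{p\in\cP^i}\sum_{t=1}^T\ip{V^i(x_t)}{x^i_t-p}.
\]
The \emph{social regret} is $\sum_i\Reg^i_T(\cP^i)$. An $O(\cdot)$ bound on regret is an upper bound. We drop the index $i$ when a single player is under discussion.

\section{Adaptive optimistic learning and its limits}

Fix a norm $\norm\cdot$ with dual $\norm\cdot_*$, and put $g_0=0$. We use the learning rate of \cite{HAM21}, with initial value $1$:
\begin{equation}\label{eq:adapt}
\lambda_t=\Bigl(1+\sum_{s<t}\delta_s\Bigr)^{1/2},\qquad \delta_s=\norm{g_s-g_{s-1}}_*^2.
\end{equation}
Given a regularizer $h$ with Bregman divergence $\mathcal D_h$, both methods of \cite{HAM21} keep a base state $\xi_t$ and play the minimizer over $\X$ of $\ip{g_{t-1}}x+\lambda_t\mathcal D_h(x,\xi_t)$. Optimistic dual averaging (OptDA) and dual stabilized optimistic mirror descent (DS-OptMD) start from $\xi_1=\argmin h$ and use, respectively,
\begin{align*}
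\xi_t&=\argmin_{x\in\X}\ \textstyle\sum_{s<t}\ip{g_s}x+\lambda_th(x),\\
\xi_t&=\argmin_{x\in\X}\ \ip{g_{t-1}}x+\lambda_{t-1}\mathcal D_h(x,\xi_{t-1})+(\lambda_t-\lambda_{t-1})\mathcal D_h(x,\xi_1).
\end{align*}
The main theorem of that paper \cite[Section 6.2]{HAM21} concerns smooth games and regularizers that satisfy \emph{reciprocity}. This means that the Fenchel coupling (for OptDA) or the Bregman divergence (for DS-OptMD) to a point $p$ vanishes along states that converge to $p$. It holds for quadratics on an interval and for the entropy on a simplex. The theorem gives convergence to a Nash equilibrium in two cases: the game is strictly variationally stable, or it is variationally stable and each $h^i$ is subdifferentiable on all of $\X^i$.

These restrictions reflect real failures of the methods.

\begin{theorem}\label{thm:fail}
Let each player use OptDA or DS-OptMD with the rate \eqref{eq:adapt}.
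\begin{enumerate}
\item[(a)] There is a smooth three-player game on compact intervals, with a Minty point, in which play with quadratic regularizers does not converge.
\item[(b)] There is a smooth, variationally stable five-player game with a unique Nash equilibrium in which, with three quadratic and two entropic regularizers, play stays at distance at least $1/2$ from the equilibrium forever.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:fail}. In both games, two players rotate at angular speed of order $1/t$. Optimism dissipates energy at the square of this speed, which is summable, so the rotation never stops. We therefore look for a loss of energy that is proportional to the distance traveled, however slow the motion.

\section{Optimism, adaptation, and hysteresis}

\subsection{The learning rule}

A \emph{regularizer} is a lower semicontinuous function $h\colon\R^d\to[0,\infty]$ that is $1$-strongly convex for $\norm\cdot$, has minimum $0$, and is finite and continuous when restricted to $\X$. This covers the regularizers of \cite{HAM21}, after normalization and extension by $+\infty$. The mirror map $Q(y)=\argmax_x\{\ip yx-h(x)\}$ is Lipschitz.

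Each player picks any $\theta>0$ with $\theta\norm x^2\le|x|^2$ for all $x$, and sets
\[
w_k=\frac{\theta}{k(k+1)},\qquad K_t=1+\lfloor\log_2t\rfloor.
\]
Let $\Pi_k$ be the Euclidean projection onto the ball $\{|v|\le2^{-k}\}$. The player stores a running sum $G_t$ and clipped sums $S_{k,t}$ for $k\ge1$, all initially zero. They define the response map
\begin{equation}\label{eq:response}
\Phi_t(v)=Q\Bigl(-\frac{G_t+v}{\lambda_t}\Bigr)-\frac1{\lambda_t}\sum_{k=1}^{K_t}w_k\,\Pi_k(S_{k,t}+v).
\end{equation}
In round $t$, \emph{optimistic learning with hysteresis} proceeds as follows:
\begin{equation}\tag{OptHys}\label{eq:alg}
\begin{aligned}
&\text{find $x_t\in\X$ and $n_t\in\NC_\X(x_t)$ with }x_t=\Phi_t(g_{t-1}+n_t);\\
&\text{play $x_t$, receive $g_t$, and set }r_t=g_t+n_t;\\
&G_{t+1}=G_t+r_t,\qquad S_{k,t+1}=\Pi_k(S_{k,t}+r_t)\quad(k\le K_t).
\end{aligned}
\end{equation}
The rate $\lambda_t$ is given by \eqref{eq:adapt}. The first line amounts to one strongly convex minimization with $O(\log t)$ blocks (Appendix~\ref{app:template}). If $n_t$ is not unique, any measurable choice will do.

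\begin{remark}
The sum in \eqref{eq:response} has Euclidean norm at most $\theta$. If it is deleted and $h=+\infty$ outside $\X$, one can take $n_t=0$, and the rule becomes adaptive optimistic follow-the-regularized-leader. That method produces the same cycling trajectories in the games of Theorem~\ref{thm:fail}.
\end{remark}

\subsection{A descent inequality with dissipation}

The vector removed by clipping at scale $k\le K_t$, and the total \emph{dissipation} in round $t$, are
\[
m_{k,t}=S_{k,t}+r_t-S_{k,t+1},\qquad D_t=\frac1{\lambda_{t+1}}\sum_{k=1}^{K_t}w_k2^{-k}|m_{k,t}|.
\]
We put $m_{k,t}=0$ for $k>K_t$. The next two lemmas hold for an arbitrary sequence $(g_t)$ and are proved in Appendix~\ref{app:template}.

\begin{lemma}\label{lem:template}
The rule \eqref{eq:alg} is well defined. There are numbers $q_t\ge0$ and $E_t(p)\ge0$, with $E_1(p)=h(p)$, such that for all $p\in\X$,
\begin{gather}
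E_{t+1}(p)+\ip{g_t}{x_t-p}+\frac{q_t}4+D_t\le E_t(p)+(\lambda_{t+1}-\lambda_t)h(p)+\frac{2\delta_t}{\lambda_t},\label{eq:step}\\
\sum_{t=2}^T\norm{x_t-x_{t-1}}^2\le4\sum_{t=1}^Tq_t,\qquad
\norm{x_t-p}^2\le8E_t(p)+16\norm{g_{t-1}}_*^2.\label{eq:aux}
\end{gather}
\end{lemma}

Summing \eqref{eq:step} gives
\begin{equation}\label{eq:sum}
E_{T+1}(p)+\sum_{t=1}^T\Bigl[\ip{g_t}{x_t-p}+\frac{q_t}4+D_t\Bigr]\le\lambda_{T+1}h(p)+2\sum_{t=1}^T\frac{\delta_t}{\lambda_t}.
\end{equation}
Without $D_t$, this is the familiar optimistic regret bound. The extra term is \emph{linear} in the clipped vectors, and this is what forces convergence.

\begin{lemma}\label{lem:settle}
If $\sup_t\lambda_t<\infty$ and $\sum_tD_t<\infty$, then $G_t$ and $x_t$ converge.
\end{lemma}

\section{Regret bounds}

Hysteresis preserves the three regret guarantees of \cite{HAM21}. The proofs are in Appendix~\ref{app:regret}.

\begin{theorem}\label{thm:regret}
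Fix bounded comparator sets $\cP^i\subseteq\X^i$.
\begin{enumerate}
\item[(a)] Suppose a player uses \eqref{eq:alg} against arbitrary opponents, and $\norm{g_t}_*\le\Gamma$ for all $t$. With $H=\sup_{\cP}h$,
\[
\Reg_T(\cP)\le(H+4)\sqrt{1+4\Gamma^2T}+8\Gamma^2.
\]
\item[(b)] If all players use \eqref{eq:alg} in a smooth game, the social regret is $O(1)$.
\item[(c)] If that game also has a Minty point, each player's regret is $O(1)$.
\end{enumerate}
\end{theorem}

\section{Convergence of the trajectory of play}

\subsection{Main result: one Minty point suffices}

To cover nonsmooth games and noise, we use the following feedback model.

\begin{assumption}\label{asm:noise}
There is a filtration $(\F_t)$, with $x_t$ being $\F_t$-measurable, and the players observe $\F_{t+1}$-measurable vectors $\hat g_t=(\hat g^i_t)_i$ such that, for some constant $\sigma$,
\[
\E[\hat g_t\mid\F_t]=V(x_t),\qquad\E[|\hat g_t|^2\mid\F_t]\le\sigma^2(1+|x_t|^2).
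\]
\end{assumption}

This includes exact feedback from any measurable selection $V$ of at most linear growth, continuous or not. A \emph{damping sequence} is a deterministic sequence $a_t>0$ with $\sum_ta_t=\infty$ and $\sum_ta_t^2<\infty$. The choice $a_t=1/(\sqrt t\log(t+2))$ works in every game.

\begin{theorem}\label{thm:main}
Suppose that the game has a Minty point and that all players use \eqref{eq:alg}, each with their own norm, regularizer and $\theta$.
\begin{enumerate}
\item[(a)] If the game is smooth and the feedback is exact, then $x_t$ converges to a Nash equilibrium.
\item[(b)] If Assumption~\ref{asm:noise} holds and the players run the rule on $g^i_t=a_t\hat g^i_t$ for a common damping sequence, then $x_t$ converges almost surely to a Nash equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}[Idea of proof]
Add up \eqref{eq:sum} over the players, with the Minty point as comparator. The regret terms have a nonnegative weighted sum, so the total dissipation is finite. For every $k$, the sum $G_t$ then stays within $2^{-k}$ of a path of finite length, and hence converges. So does play. Its limit is an equilibrium because the (weighted) regret is bounded. The limit need not be a Minty point, and we never use a divergence centered at it, which is why reciprocity plays no role. The full proof is in Appendices~\ref{app:regret} and~\ref{app:conv}.
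\end{proof}

In the smooth case, the argument also counts the large moves and the rounds spent away from equilibrium.

\begin{proposition}\label{prop:count}
In the setting of Theorem~\ref{thm:main}(a), there is a constant $C$, depending on the game and the players' rules, such that for all $\eps\in(0,1/2)$:
\begin{enumerate}
\item[(i)] at most $C\eps^{-2}$ rounds have $\max_i\dist\bigl(-V^i(x_t),\NC_{\X^i}(x^i_t)\bigr)>\eps$;
\item[(ii)] if $t_0<\dots<t_n$ and $|x_{t_j}-x_{t_{j-1}}|\ge\eps$ for all $j$, then $n\le C\eps^{-2}\log^2(1/\eps)$.
\end{enumerate}
\end{proposition}

\subsection{The cost of robustness to noise}

In the Euclidean setting, the damped rule still has nearly optimal adversarial regret.

\begin{proposition}\label{prop:damped}
Let $\X$ be compact, $\norm\cdot=|\cdot|$, and $h(x)=|x-c|^2/2$ on $\R^d$ for some $c\in\R^d$. Let $(a_t)$ be a nonincreasing damping sequence. For every bounded sequence $(\hat g_t)$, the rule run on $g_t=a_t\hat g_t$ satisfies $\max_{p\in\X}\sum_{t\le T}\ip{\hat g_t}{x_t-p}=O(1/a_T)$. For the sequence above, this is $O(\sqrt T\log T)$.
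\end{proposition}

By \eqref{eq:sum}, the undamped rule has bounded regret whenever $\sum_t\delta_t<\infty$. No deterministic rule can combine this property with convergence under noise.

\begin{theorem}\label{thm:tradeoff}
Let $(a_t)$ be a damping sequence, and consider any deterministic rule that maps past feedback to actions in $[-1,1]$. Suppose that
\[
\max_{|p|\le1}\sum_{t\le T}g_t(x_t-p)\le o\Bigl(\sum_{t\le T}a_t\Bigr)
\]
for every sequence with $|g_t|=a_t$. Then, in the one-player game with zero loss, there is independent noise of mean $0$ and variance $1$ under which $x_t$ fails to converge with positive probability.
\end{theorem}

Thus a deterministic rule that always converges under Assumption~\ref{asm:noise} has regret of order at least $\sqrt T/\log T$, for infinitely many $T$, on some square-summable feedback sequence.

\subsection{General smooth games}

The dichotomy of \cite[Section 6.2]{HAM21} gives, in its first case, convergence to the \emph{set} of equilibria, for compact action sets and everywhere subdifferentiable regularizers. With hysteresis, both assumptions can be dropped and play converges to a point.

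\begin{theorem}\label{thm:dichotomy}
If all players use \eqref{eq:alg} in a smooth game, at least one of the following holds.
\begin{enumerate}
\item[(a)] Play converges to a Nash equilibrium, and every player has $O(1)$ regret on bounded comparator sets.
\item[(b)] The social regret tends to $-\infty$ for all bounded comparator sets.
\end{enumerate}
\end{theorem}

\section{Concluding remarks}

One Minty point suffices for uncoupled no-regret learning to reach a Nash equilibrium, provided the learners dissipate energy at every scale. Two questions remain open. First, Theorem~\ref{thm:tradeoff} separates the two tunings of our rule only in the presence of noise. We do not know whether a single rule can have $O(1)$ regret in all smooth games with a Minty point and also converge, with exact feedback, in all nonsmooth ones. Second, \cite{HAM21} proves convergence to best response against convergent opponents. For our rule, Theorem~\ref{thm:main} covers stationary opponents whenever a best response exists, but we have not established the general statement.

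\appendix

\section{Proofs of Lemmas~\ref{lem:template} and~\ref{lem:settle}}\label{app:template}

\subsection{A lifted problem}

For a finitely supported sequence $u=(u_0,u_1,\dots)$ of vectors in $\R^d$, put
\[
\bar u=\sum_{k\ge0}u_k,\qquad\tn u^2=\norm{u_0}^2+\sum_{k\ge1}\frac{|u_k|^2}{w_k}.
\]
Since $\sum_kw_k=\theta$, Cauchy--Schwarz gives $\norm{\sum_{k\ge1}u_k}^2\le\theta^{-1}|\sum_{k\ge1}u_k|^2\le\sum_{k\ge1}|u_k|^2/w_k$. Hence
\begin{equation}\label{eq:norm}
\norm{\bar u}^2\le2\tn u^2.
\end{equation}
Define
\[
P_t(u)=\ip{G_t}{u_0}+\lambda_th(u_0)+\sum_{k=1}^{K_t}\Bigl[\ip{S_{k,t}}{u_k}+\frac{\lambda_t}{2w_k}|u_k|^2\Bigr]
\]
when $|u_k|\le w_k2^{-k}/\lambda_t$ for $1\le k\le K_t$ and $u_k=0$ for $k>K_t$. Otherwise let $P_t(u)=+\infty$. This function is lower semicontinuous and $\lambda_t$-strongly convex for $\tn\cdot$. The minimizer of $P_t(u)+\ip v{\bar u}$ has blocks
\begin{equation}\label{eq:blocks}
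u_0=Q\Bigl(-\frac{G_t+v}{\lambda_t}\Bigr),\qquad u_k=-\frac{w_k}{\lambda_t}\Pi_k(S_{k,t}+v)\quad(1\le k\le K_t),
\end{equation}
so it satisfies $\bar u=\Phi_t(v)$.

\paragraph{The rule is well defined.}
Let $u^\circ$ minimize $P_t(u)+\ip{g_{t-1}}{\bar u}$ subject to $\bar u\in\X$, and put $x_t=\bar u^\circ$. The function $\varphi(x)=\inf\{P_t(u):\bar u=x\}$ is convex and bounded below. It is finite on a neighborhood of $\X$, because $u_0$ can be any point of $\X$ and $u_1$ ranges over a ball. As $x_t$ minimizes $\varphi+\ip{g_{t-1}}\cdot$ over $\X$, there is $n_t\in\NC_\X(x_t)$ with $-(g_{t-1}+n_t)\in\partial\varphi(x_t)$. Since $\varphi(x_t)=P_t(u^\circ)$, the point $u^\circ$ minimizes $P_t(u)+\ip{g_{t-1}+n_t}{\bar u}$ without the constraint. By \eqref{eq:blocks}, $x_t=\Phi_t(g_{t-1}+n_t)$.

\subsection{The descent inequality}

Write $v_t=g_{t-1}+n_t$ and $\Delta_t=g_t-g_{t-1}$, so that $r_t=v_t+\Delta_t$. Let $u^t$ minimize $P_t$, with value $M_t$, and put $b_t=\bar u^t=\Phi_t(0)$. Let $\hat u^t$ minimize $P_t(u)+\ip{v_t}{\bar u}$; its blocks sum to $x_t$. Set
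\[
A_t=\tn{u^{t+1}-\hat u^t},\qquad B_t=\tn{\hat u^t-u^t},\qquad q_t=A_t^2+B_t^2,
\]
\[
E_t(p)=P_t(p,0,0,\dots)-M_t=\ip{G_t}p+\lambda_th(p)-M_t.
\]
Then $E_t(p)\ge0$, and $E_1(p)=h(p)$ because $M_1=0$.

By \eqref{eq:blocks}, $u^{t+1}_k=-w_kS_{k,t+1}/\lambda_{t+1}$ for $k\ge1$. This vanishes for $k>K_t$, and $\lambda_{t+1}\ge\lambda_t$, so $P_t(u^{t+1})$ is finite. Either $m_{k,t}=0$, or $m_{k,t}$ is a positive multiple of $S_{k,t+1}$ and $|S_{k,t+1}|=2^{-k}$. In both cases,
\[
-\ip{m_{k,t}}{u^{t+1}_k}=w_k2^{-k}|m_{k,t}|/\lambda_{t+1}.
\]
Substitute $G_{t+1}=G_t+r_t$ and $S_{k,t+1}=S_{k,t}+r_t-m_{k,t}$ in $P_{t+1}$, and use $h\ge0$ and $\lambda_{t+1}\ge\lambda_t$. This gives
\[
M_{t+1}=P_{t+1}(u^{t+1})\ge P_t(u^{t+1})+\ip{r_t}{b_{t+1}}+D_t.
\]
Strong convexity at the two minimizers gives
\[
P_t(u^{t+1})+\ip{v_t}{b_{t+1}}\ge P_t(\hat u^t)+\ip{v_t}{x_t}+\frac{\lambda_t}2A_t^2,\qquad
P_t(\hat u^t)\ge M_t+\frac{\lambda_t}2B_t^2.
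\]
Adding these three inequalities, we obtain
\[
M_{t+1}-M_t\ge\ip{r_t}{x_t}+\ip{\Delta_t}{b_{t+1}-x_t}+\frac{\lambda_t}2q_t+D_t.
\]
By \eqref{eq:norm} and Young's inequality, $|\ip{\Delta_t}{b_{t+1}-x_t}|\le\sqrt{2\delta_t}\,A_t\le2\delta_t/\lambda_t+\lambda_tA_t^2/4$. Since $\lambda_t\ge1$,
\begin{align*}
E_{t+1}(p)-E_t(p)&=\ip{r_t}p+(\lambda_{t+1}-\lambda_t)h(p)-(M_{t+1}-M_t)\\
&\le-\ip{r_t}{x_t-p}+(\lambda_{t+1}-\lambda_t)h(p)+\frac{2\delta_t}{\lambda_t}-\frac{q_t}4-D_t.
\end{align*}
As $\ip{n_t}{x_t-p}\ge0$ for $p\in\X$, this proves \eqref{eq:step}.

Next, \eqref{eq:norm} gives $\norm{x_t-x_{t-1}}^2\le2\tn{\hat u^t-\hat u^{t-1}}^2\le4(B_t^2+A_{t-1}^2)$, which proves the first part of \eqref{eq:aux}. For the second part, apply strong convexity at $\hat u^t$ to the point $(p,0,0,\dots)$:
\[
\tfrac14\norm{x_t-p}^2\le E_t(p)+\ip{v_t}{p-x_t}\le E_t(p)+\ip{g_{t-1}}{p-x_t}\le E_t(p)+2\norm{g_{t-1}}_*^2+\tfrac18\norm{x_t-p}^2.
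\]
This completes the proof of Lemma~\ref{lem:template}.\qed

\subsection{Finite dissipation implies convergence}

Under the hypotheses of Lemma~\ref{lem:settle}, $\lambda_t$ converges, $\Delta_t\to0$, and $\sum_t|m_{k,t}|<\infty$ for each $k$. For $t>s\ge2^{k-1}$,
\begin{equation}\label{eq:play}
G_t-G_s=S_{k,t}-S_{k,s}+\sum_{l=s}^{t-1}m_{k,l}.
\end{equation}
Hence $\limsup_{s,t\to\infty}|G_t-G_s|\le2^{1-k}$ for every $k$, and $G_t$ converges. By \eqref{eq:play} again, each $S_{k,t}$ converges. Moreover $r_t=G_{t+1}-G_t\to0$, so $v_t=r_t-\Delta_t\to0$. Every term of $x_t=\Phi_t(v_t)$ therefore converges. The $k$-th term of the sum in \eqref{eq:response} is bounded by $w_k2^{-k}$, so $x_t$ converges by dominated convergence.\qed

\section{Proofs for exact feedback}\label{app:regret}

\subsection{Adversarial opponents}

We have $\delta_t\le4\Gamma^2$ and $\delta_t/\lambda_{t+1}=(\lambda_{t+1}^2-\lambda_t^2)/\lambda_{t+1}\le2(\lambda_{t+1}-\lambda_t)$. Therefore
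\[
\sum_{t\le T}\frac{\delta_t}{\lambda_t}\le\sum_{t\le T}\frac{\delta_t}{\lambda_{t+1}}+4\Gamma^2\sum_{t\le T}\Bigl(\frac1{\lambda_t}-\frac1{\lambda_{t+1}}\Bigr)\le2\lambda_{T+1}+4\Gamma^2.
\]
Theorem~\ref{thm:regret}(a) follows from \eqref{eq:sum} and $\lambda_{T+1}^2\le1+4\Gamma^2T$.\qed

\subsection{Self-play in smooth games}

\begin{lemma}\label{lem:self}
Let all players use \eqref{eq:alg} in a smooth game, and put $J_T=\sum_i\sum_{t\le T}(q^i_t+D^i_t)$.
\begin{enumerate}
\item[(i)] For any weights $\pi_i>0$ and any bounded $\cP\subseteq\X$, there is $C$ such that
\[
\sum_{t\le T}\sum_i\pi_i\ip{g^i_t}{x^i_t-p^i}\le C-\frac{\pi_{\min}}8J_T\qquad\text{for all $T$ and all }p\in\cP.
\]
\item[(ii)] If $J_\infty<\infty$, then each $\lambda^i_t$ is bounded, each player has $O(1)$ regret on bounded sets, and $x_t$ converges to a Nash equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
By smoothness there is $L>0$ with $\sum_i\delta^i_t\le L^2\sum_i\norm{x^i_t-x^i_{t-1}}^2$ for $t\ge2$, where each player's own norm is used. By \eqref{eq:aux},
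\begin{equation}\label{eq:lip}
\sum_i\sum_{t=2}^T\delta^i_t\le4L^2\sum_i\sum_{t\le T}q^i_t.
\end{equation}
Let $\kappa=\pi_{\min}/(32L^2\pi_{\max})$, and let $H$ bound every $h^i(p^i)$ for $p\in\cP$. Take the $\pi$-weighted sum of \eqref{eq:sum}, and apply \eqref{eq:lip} to half of the $q$-terms. This gives
\[
\sum_{t\le T}\sum_i\pi_i\ip{g^i_t}{x^i_t-p^i}+\frac{\pi_{\min}}8J_T\le\sum_i\pi_i\Bigl[H\lambda^i_{T+1}+\sum_{t\le T}\Bigl(\frac2{\lambda^i_t}-\kappa\Bigr)\delta^i_t+\kappa\delta^i_1\Bigr].
\]
Dropping the index $i$, the bracket equals
\[
\Bigl[H\lambda_{T+1}-\frac\kappa2(\lambda_{T+1}^2-1)\Bigr]+\sum_{t\le T}\Bigl(\frac2{\lambda_t}-\frac\kappa2\Bigr)\delta_t+\kappa\delta_1.
\]
The first term is a concave quadratic in $\lambda_{T+1}$, so it is bounded above. So is the sum: either $\lambda_t$ is bounded and $\sum_t\delta_t<\infty$, or $\lambda_t\to\infty$ and only finitely many summands are positive. This proves (i).

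If $J_\infty<\infty$, then \eqref{eq:lip} shows that $\sum_t\delta^i_t<\infty$ for every $i$. Thus the learning rates are bounded, and so are the regrets by \eqref{eq:sum}. By Lemma~\ref{lem:settle}, $x_t$ converges to some $x_\infty\in\X$. For $p\in\X^i$, continuity of the losses gives
\[
\ell^i(x_\infty)-\ell^i(p,x_\infty^{-i})=\lim_{T\to\infty}\frac1T\sum_{t\le T}\bigl[\ell^i(x_t)-\ell^i(p,x_t^{-i})\bigr]\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:regret}(b,c), \ref{thm:main}(a) and~\ref{thm:dichotomy}]
Part (i) with $\pi_i=1$ bounds the social regret by $C-J_T/8$. This proves Theorem~\ref{thm:regret}(b). If $J_\infty=\infty$, the bound tends to $-\infty$; otherwise part (ii) applies. This proves Theorem~\ref{thm:dichotomy}. Finally, if $x_\star$ is a Minty point with weights $\pi$, the left side of (i) is nonnegative at $p=x_\star$. Hence $J_\infty<\infty$, and (ii) gives Theorems~\ref{thm:regret}(c) and~\ref{thm:main}(a).
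\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

It suffices to treat one player, replacing $\eps$ by $\eps/\sqrt N$ in (ii). We know that $\sum_t(q_t+D_t)<\infty$ and that $\lambda_t$ and $G_t$ are bounded.

For (i), the distance in question is at most $|r_t|$, and $r_t=S_{1,t+1}-S_{1,t}+m_{1,t}$. Since $S_{1,t}=-\lambda_tu^t_1/w_1$,
\[
|S_{1,t+1}-S_{1,t}|\le\frac{\lambda_{t+1}}{w_1}|u^{t+1}_1-u^t_1|+(\lambda_{t+1}-\lambda_t),\qquad|u_1^{t+1}-u_1^t|^2\le2w_1q_t.
\]
The sequences $|m_{1,t}|$ and $\lambda_{t+1}-\lambda_t$ are summable. Hence $\sum_t|r_t|^2<\infty$, which gives (i).

For (ii), let $t>s\ge2^{k-1}$ and put $\mu(s,t)=\sum_{j\le k}\sum_{l=s}^{t-1}|m_{j,l}|$. By \eqref{eq:play}, $|G_t-G_s|\le2^{1-k}+\mu(s,t)$. We also have $|S_{j,t}-S_{j,s}|\le2^{1-k}+2\mu(s,t)$ for every $j$: use \eqref{eq:play} at scale $j$ if $j\le k$, and the clipping radius if $j>k$. Since $Q$ is Lipschitz and $b_t=Q(-G_t/\lambda_t)-\lambda_t^{-1}\sum_jw_jS_{j,t}$, there is $C_0$, independent of $k,s,t$, with
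\[
|b_t-b_s|\le C_0\bigl(2^{-k}+\mu(s,t)+\lambda_t-\lambda_s\bigr).
\]
Take the least $k\ge1$ with $C_02^{-k}\le\eps/4$. By \eqref{eq:norm}, $\sum_t\norm{x_t-b_t}^2\le2\sum_tq_t<\infty$. So only $O(\eps^{-2})$ moves start before round $2^{k-1}$ or have an endpoint with $|x_t-b_t|>\eps/4$. Every other move of size $\eps$, from round $s$ to round $t$, satisfies $\mu(s,t)+\lambda_t-\lambda_s\ge\eps/(4C_0)$. Over disjoint time intervals, these quantities add up to at most
\[
\lambda_\infty\Bigl(1+\frac{2^k}{w_k}\sum_tD_t\Bigr)=O(k^22^k)=O\bigl(\eps^{-1}\log^2(1/\eps)\bigr).
\]
This proves (ii).\qed

\section{Proofs for damped feedback}\label{app:conv}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Here $C$ denotes deterministic constants independent of $T$. Put $W_T=\sum_{t\le T}\sum_i\norm{g^i_t}_*^2$. Then $\sum_{t\le T}\delta^i_t\le4W_T$ and $\lambda^i_{T+1}\le1+4W_T$. Take the weighted sum of \eqref{eq:sum} at the Minty point and use the second part of \eqref{eq:aux}:
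\begin{equation}\label{eq:stoch}
\sum_i\pi_i\Bigl[\frac18\norm{x^i_{T+1}-x^i_\star}^2+\sum_{t\le T}D^i_t\Bigr]+\sum_{t\le T}\sum_i\pi_i\ip{g^i_t}{x^i_t-x^i_\star}\le C(1+W_T).
\end{equation}
The profile $x_1$ is deterministic. If $x_1,\dots,x_T$ are square integrable, so are $g_1,\dots,g_T$. The pairings in \eqref{eq:stoch} are then integrable, and their weighted sum has nonnegative expectation by \eqref{eq:minty}. It follows that $x_{T+1}$ is square integrable. With $e_t=1+\E|x_t|^2$, we obtain by induction
\[
e_{T+1}+\E\sum_i\sum_{t\le T}D^i_t\le C(1+\E W_T)\le C\Bigl(1+\sum_{t\le T}a_t^2e_t\Bigr).
\]
Since $\sum_ta_t^2<\infty$, the discrete Gronwall inequality gives $\sup_te_t<\infty$. Hence $W_\infty$ and $\sum_tD^i_t$ have finite expectations and are finite almost surely. The learning rates are then bounded, and Lemma~\ref{lem:settle} shows that $x_t$ converges almost surely to some $x_\infty$.

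Fix $i$ and $p\in\X^i$, and consider the martingale
\[
Z_T=\sum_{t\le T}a_t\ip{\hat g^i_t-V^i(x_t)}{x^i_t-p}.
\]
If we delete its increments from the first round with $|x_t|>R$ onward, it is bounded in $L^2$ and so converges. Since $(x_t)$ is almost surely bounded, letting $R\to\infty$ along the integers shows that $Z_T$ converges almost surely. By convexity,
\[
\sum_{t\le T}a_t\bigl[\ell^i(x_t)-\ell^i(p,x_t^{-i})\bigr]\le\sum_{t\le T}\ip{g^i_t}{x^i_t-p}-Z_T.
\]
The right side is almost surely bounded above, by \eqref{eq:sum}. The bracket on the left converges and $\sum_ta_t=\infty$, so $\ell^i(x_\infty)\le\ell^i(p,x_\infty^{-i})$ almost surely. Apply this to a countable dense set of points $p$ for each player. By continuity, $x_\infty$ is almost surely a Nash equilibrium.\qed

\subsection{Proof of Proposition~\ref{prop:damped}}

Here $\sum_t\delta_t<\infty$, so $\lambda_t$ is bounded. We have $Q(y)=c+y$ and
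\[
E_t(p)=\frac{\lambda_t}2\Bigl|p-c+\frac{G_t}{\lambda_t}\Bigr|^2+\frac1{2\lambda_t}\sum_kw_k|S_{k,t}|^2.
\]
By \eqref{eq:response}, $x_t$ is within $\theta$ of $c-(G_{t+1}-\Delta_t)/\lambda_t$. Since $\X$ is compact, $G_t$ is bounded, and so $\bar E=\sup_{t,\,p\in\X}E_t(p)$ is finite. By \eqref{eq:step} and $\lambda_{t+1}-\lambda_t\le\delta_t$, we have $a_t\ip{\hat g_t}{x_t-p}\le E_t(p)-E_{t+1}(p)+C\delta_t$ with $C=2+\max_\X h$. Divide by $a_t$ and sum by parts. As $1/a_t$ is nondecreasing,
\[
\sum_{t\le T}\ip{\hat g_t}{x_t-p}\le\frac{\bar E+C\sum_t\delta_t}{a_T}.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:tradeoff}}

We build a sequence $\tilde g_t=s_ta_t$ recursively, starting from $s_0=1$. Given the action $x_t$ that the rule takes after $\tilde g_1,\dots,\tilde g_{t-1}$, let $s_t=-1$ if $x_t\le-1/2$, let $s_t=1$ if $x_t\ge1/2$, and let $s_t=s_{t-1}$ otherwise. If $s_t=1$ for all large $t$, then eventually $x_t>-1/2$, and the regret against $p=-1$ is at least $\frac12\sum_{t\le T}a_t-O(1)$. This contradicts the hypothesis. The case $s_t=-1$ is symmetric. So the sign changes infinitely often, and $x_t$ does not converge.

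Now let the $\hat g_t$ be independent, equal to $\tilde g_t$ with probability $1/(1+a_t^2)$ and to $-1/\tilde g_t$ otherwise. Each has mean $0$ and variance $1$. With probability $\prod_t(1+a_t^2)^{-1}>0$, we have $\hat g_t=\tilde g_t$ for all $t$, and on this event play does not converge.\qed

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}

We use two explicit forms of OptDA and DS-OptMD. On an interval with $h(x)=(x-x_1)^2/2$, both methods give
\begin{equation}\label{eq:explicit}
\xi_t=x_1-\frac1{\lambda_t}\sum_{s<t}g_s,\qquad x_t=\xi_t-\frac{g_{t-1}}{\lambda_t},
\end{equation}
as long as these points are interior. On the simplex $\{(p,1-p):0\le p\le1\}$, with the entropy and feedback $(g_t,0)$, both reduce to optimistic multiplicative weights:
\begin{equation}\label{eq:omwu}
p_t=\Bigl[1+\exp\Bigl(\frac{\sum_{s<t}g_s+g_{t-1}}{\lambda_t}\Bigr)\Bigr]^{-1}.
\end{equation}
We use Euclidean norms, so in both cases $\delta_t=(g_t-g_{t-1})^2$.

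\subsection{A slow rotation}

Three players choose $c\in[0,1]$ and $y,z\in[-2,2]$. Their losses are $\eps c^3/3$, $\eps cyz$ and $-\eps cyz$. Then $V=(\eps c^2,\eps cz,-\eps cy)$ and $\ip{V(x)}x=\eps c^3\ge0$, so the origin is a Minty point. Center the quadratic regularizers at $(c_1,y_1,z_1)=(1/2,1,0)$. In this subsection, implied constants are absolute and $\eps>0$ is small.

\paragraph{The first player.}
Write $g_t=\eps c_t^2$. We show by induction that \eqref{eq:explicit} applies and that $g_t/2\le c_t-c_{t+1}\le3g_t$. Suppose this holds in all rounds before $t$. Then $c_s\in(0,1/2]$ for $s\le t$, and $\sum_{s<t}g_s\le1$. Also $g_s\le g_{s-1}\le(1+O(\eps))g_s$ for $2\le s\le t$. Hence $\delta_s\le g_s^2$ for $s\le t$, which gives $\lambda_{t+1}=1+O(\eps)$ and $\lambda_{t+1}-\lambda_t=O(\eps)g_t$. Formula \eqref{eq:explicit} yields
\[
\lambda_{t+1}(c_t-c_{t+1})=2g_t-g_{t-1}-(\lambda_{t+1}-\lambda_t)(c_1-c_t).
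\]
The right side is $2g_1$ for $t=1$ and $(1+O(\eps))g_t$ for $t\ge2$. The claimed bounds follow. The points $c_{t+1}$ and $\xi_{t+1}=c_{t+1}+g_t/\lambda_{t+1}$ are interior, which completes the induction.

Consequently $\eps/2\le1/c_{t+1}-1/c_t\le4\eps$. For $\omega_t=\eps c_t$, this gives
\[
\omega_t\asymp\frac1{t+1/\eps},\qquad\sum_{s\ge t}\omega_s^2=O(\omega_t)=O(\eps).
\]

\paragraph{The other two players.}
Their gradients $g^y_t,g^z_t$ are bounded by $2\omega_t$. So their learning rates converge to limits $\Lambda_y,\Lambda_z=1+O(\eps)$, with error $O(\omega_t)$ in round $t$. Put
\[
\bar y_t=1-\frac1{\Lambda_y}\sum_{s<t}g^y_s,\qquad\bar z_t=-\frac1{\Lambda_z}\sum_{s<t}g^z_s,\qquad\zeta_t=\sqrt{\Lambda_y}\,\bar y_t+\mathrm i\sqrt{\Lambda_z}\,\bar z_t.
\]
Suppose $|\bar y_s|,|\bar z_s|\le3/2$ for all $s\le t$. Then the points in \eqref{eq:explicit} are within $O(\omega_s)$ of $\bar y_s$ and $\bar z_s$, so they are interior. With $\nu=(\Lambda_y\Lambda_z)^{-1/2}$, it follows that for $s\le t$,
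\[
\zeta_{s+1}=(1+\mathrm i\nu\omega_s)\zeta_s+O(\omega_s^2)=e^{\mathrm i\nu\omega_s}\zeta_s+O(\omega_s^2).
\]
Summing the errors gives $\zeta_{t+1}=e^{\mathrm i\phi_{t+1}}+O(\eps)$, where $\phi_t=\nu\sum_{s<t}\omega_s$. Thus the bound $3/2$ holds in round $t+1$ as well, and by induction in all rounds. We may now fix $\eps$ so that
\begin{equation}\label{eq:circle}
|y_t+\mathrm iz_t-e^{\mathrm i\phi_t}|\le1/4\qquad\text{for all }t.
\end{equation}
Since $\phi_t\to\infty$ with vanishing increments, play does not converge. This proves part (a).

\subsection{Removing the other equilibria}

From now on $\eps$ is fixed, and $(c_t,y_t,z_t)$ is the trajectory just constructed. The increments of $\phi_t$ lie between two positive multiples of $1/t$. So there is $M$ such that, for large $T$, the angle grows by at least $4\pi$ between rounds $T/M$ and $T$, in steps of size $O(1/T)$. For each sign, it then spends $\Omega(T)$ of these rounds on the arc $\pm\cos\phi\ge3/4$, where $\pm y_t\ge1/2$ by \eqref{eq:circle}. Since $c_1>0$, there is $\alpha>0$ such that, for both signs and all $t$,
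\begin{equation}\label{eq:density}
\sum_{s<t}\bigl[(\pm y_s)_++c_s\bigr]\ge\alpha(t-1).
\end{equation}

Add two entropic players, whose actions are parametrized by $p^+,p^-\in[0,1]$. For a large constant $K$, put
\[
\rho=y^2+z^2\le8,\qquad\chi=(1-Kc/8)_+,\qquad\beta=\chi\cdot\bigl(p^++p^--\eps c^3/8\bigr)_+.
\]
Add $\beta y^2/2$ and $\beta z^2/2$ to the losses of the $y$- and $z$-players, respectively. Give the new players the losses
\[
\ell^\pm=\tfrac12(p^\pm)^2+p^\pm\bigl(K(\pm y)_++Kc-\rho\bigr).
\]
Each loss is convex in its owner's action, and $V$ is Lipschitz.

\paragraph{The game is variationally stable.}
Since $Kc\ge8(1-\chi)\ge\rho(1-\chi)$, we have
\[
\ip{V(x)}x\ge\eps c^3+\beta\rho-\chi\rho\,(p^++p^-)\ge\eps c^3-\chi\rho\,\eps c^3/8\ge0.
\]
The origin is an equilibrium, and it remains to check that there is no other. At any equilibrium $c=0$, so $\beta=p^++p^-$. Suppose $\rho>0$. One of $(y)_+$ and $(-y)_+$ vanishes, and the corresponding player's best response is $\min(1,\rho)>0$. Then $\beta>0$, which forces $y=z=0$, a contradiction. Hence $\rho=0$, and then $p^+=p^-=0$.

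\paragraph{The rotation is unchanged.}
We show by induction that $\beta=0$ in every round. If this holds before round $t$, the first three players follow their original trajectory through round $t$. Assume $K\ge\max(9,32/\alpha)$. The gradients of either new player satisfy $-8\le g_s\le4K$ and $|g_s|\le4K$, so $\lambda_t\le8K\sqrt t$. By \eqref{eq:density},
\[
\sum_{s<t}g_s+g_{t-1}\ge(K\alpha-16)(t-1)\ge K\alpha(t-1)/2.
\]
Formula \eqref{eq:omwu} now gives $p_t^\pm\le\exp\bigl(-\alpha(t-1)/(16\sqrt t)\bigr)$. Since $c_t$ is of order $1/t$, there is $T_0$, independent of $K$, such that this bound is at most $\eps c_t^3/16$ for all $t\ge T_0$. In those rounds $\beta=0$. Taking also $K\ge8/c_{T_0}$ makes $\chi=0$, and hence $\beta=0$, in all rounds $t\le T_0$. This completes the induction.

Thus \eqref{eq:circle} holds in the five-player game, and play stays at distance at least $3/4$ from its unique equilibrium. This proves part (b).\qed

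\end{document}
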